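\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\def\PG{\mathbf{PG}}
\def\GF{\mathrm{GF}}
\def\End{\mathrm{End}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\K{\mathbb{K}}
\def\eop{\hspace*{\fill}$\blacksquare$\par\medskip}

\title{\bf Large pseudo-arcs in even characteristic \\
Grids, regularity and additive MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pseudo-arcs, introduced in 1971, are the geometric counterparts of additive MDS codes. Let $s=2^h\ge 8$ and $t_0=\max\{2,1+\lfloor h/10\rfloor\}$. We prove that every additive MDS code over $\GF(s)$ of dimension $k\ge 4$ and length at least $s+k-1-t_0$ is equivalent to a linear code. Nothing is assumed about its projections. As applications we classify the pseudo-arcs of size $q^n+1$ in $\PG(4n-1,q)$, $q$ even, and we prove the MDS conjecture for additive codes over $\GF(s)$ in all dimensions $4\le k\le t_0+3$. So in each fixed dimension that conjecture holds for all large fields of even order.
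\end{abstract}

\section{Introduction}

In 1955 Segre \cite{S55} asked for the maximum size of an arc in $\PG(k-1,s)$, and for the arcs of that size. In the language of codes the first question leads to the MDS conjecture. For $s$ even, Casse \cite{C69} found the maximum for $k=4,5$, and Casse and Glynn \cite{CG82} determined the $(s+1)$-arcs of $\PG(3,s)$. Bruen, Thas and Blokhuis \cite{BTB88} answered both questions when $s$ is large with respect to $k$; see also Storme and Thas \cite{ST93}. Recently Chen and Huang \cite{CH26} proved the MDS conjecture for all linear codes in even characteristic.

In 1971 Thas \cite{T71} replaced the points of an arc by subspaces. The resulting pseudo-arcs correspond to additive MDS codes, and for them Segre's questions have remained open. Ball, Gamboa and Lavrauw \cite{BGL23} verified the MDS conjecture for additive codes over $\GF(4)$, $\GF(8)$ and $\GF(9)$, and for $\GF(4)$-linear codes over $\GF(16)$. In these cases no nonlinear additive code does as well as the linear ones. Adriaensen and Ball \cite{AB23} gave evidence for the general statement that \emph{a long additive MDS code must be equivalent to a linear code}. Their theorems, like that of Penttila and Van de Voorde \cite{PV13} in odd characteristic, assume that some projections are already linear. Without such an assumption, the best general result known to us for $s=2^h>2$ and $k\ge4$ is that the length is at most $s+k-3$. This follows from Bruen and Silverman \cite{BS83} and Alderson \cite{A05}, and gives the MDS conjecture only for $k=4$. Some condition on the length is necessary, as Pavese and Santonastaso \cite{PS26} have constructed nonlinear examples of length about $q^n/n$ over $\GF(q^n)$.

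In this paper we prove the statement of Adriaensen and Ball in even characteristic, for every $k\ge4$, where ``long'' means of length at least $s+k-1-t_0$, with $t_0=\max\{2,1+\lfloor h/10\rfloor\}$. Hence for each fixed $k\ge4$ and all large even $s$, both questions of Segre have the same answer for pseudo-arcs as for arcs. The first question is answered for $k=5$, and the second for $k=4$, for all even $s\ge 8$. On the way we show that large pseudo-arcs with $k=3$ extend to pseudo-hyperovals. We do not prove the additive MDS conjecture for all $k$; what is left is described in Section 7.

The proof shares the use of projections and grids with the paper of Thas \cite{T22} on translation generalized quadrangles with a regular line. There a grid produces Segre varieties, projection from one element cuts the configuration into affine slices, and the linear maps defined by the Segre varieties force a structure as over the large field. Here no grid is given. We use slices to construct certain special subspaces, we find a grid among these, and from the linear maps of the grid we recover the field $\GF(s)$.

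Finally we mention two debts. The special subspaces are the analogues of the special unisecants of Casse and Glynn \cite{C69,CG82}. In the linear case these are obtained from Segre's algebraic envelope of tangents \cite{S67}, which is not available for pseudo-arcs. We replace the envelope by a Boolean function of low degree and low weight, and we estimate weights by a rank argument of the ``footprint'' type familiar from the theory of Reed--Muller codes.

\section{Arcs and pseudo-arcs}

\subsection{Definitions}
A \emph{pseudo-arc} of $\PG(kn-1,q)$, $k\ge2$, is a set of more than $k$ subspaces of projective dimension $n-1$, any $k$ of which generate the space. For $n=1$ it is an \emph{arc}. For a survey see Hirschfeld and Thas \cite{HT25}.

Throughout, $q$ is even and $s=q^n=2^h$, with $h\ge3$. We regard the underlying vector space $V$ as a space of dimension $kh$ over $\GF(2)$. From now on \emph{dimensions are vector space dimensions over $\GF(2)$}, a $d$-space is a subspace of dimension $d$, and two subspaces are \emph{skew} if they meet in $0$. So a \emph{pseudo-arc of rank $k$} is a set $\cK=\{\pi_1,\ldots,\pi_N\}$ of $h$-spaces of $V$, any $k$ of which span $V$. It is \emph{complete} if no further $h$-space can be added. Its \emph{deficiency} is
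\[ t=s+k-1-N. \]

For $k\ge3$ the images of the $\pi_j$, $j\ne i$, in $V/\pi_i$ form a pseudo-arc of rank $k-1$ with the same deficiency, the \emph{projection} of $\cK$ from $\pi_i$. A pseudo-arc of rank 2 is a partial spread, and it is a spread if $t=0$. Hence always $t\ge0$. A pseudo-arc of rank 3 with $t=0$ is a \emph{pseudo-hyperoval}. We put
\[ t_0=\max\{2,\,1+\lfloor h/10\rfloor\}. \]

\subsection{Restrictions on the size}

\begin{theorem}[Thas \cite{T71}]\label{nucleus}
A pseudo-arc of rank $3$ and deficiency $1$ extends to a pseudo-hyperoval.
\end{theorem}

An MDS code of dimension $k$ and length $s+k-2$ over an alphabet of even size $s$ extends to one of length $s+k-1$ \cite{A05}. For $k\ge4$ and $s>2$, a code of the latter length can exist only if $36$ divides $s$ \cite{BS83}. By the correspondence of Section 4 this gives the following.

\begin{theorem}[Alderson \cite{A05}, Bruen and Silverman \cite{BS83}]\label{two}
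A pseudo-arc of rank $k\ge4$ has deficiency at least $2$.
\end{theorem}

The next theorem, on ordinary arcs, is needed only for the applications. For (ii) and (iii) see also \cite{BTB88} and Section 4 of \cite{HT25}.

\begin{theorem}[Casse and Glynn \cite{CG82}, Storme and Thas \cite{ST93}]\label{linear}
\mbox{}
\begin{itemize}
\item[(i)] Every $(s+1)$-arc of $\PG(3,s)$ is projectively equivalent to
\[ \{(1,x,x^{\sigma},x^{\sigma+1}) \mid x\in\GF(s)\}\cup\{(0,0,0,1)\}, \]
where $\sigma=2^m$ and $\gcd(m,h)=1$.
\item[(ii)] If $k\ge5$ and $s>(2k-\frac{15}{2})^2$, then an arc of $\PG(k-1,s)$ has at most $s+1$ points.
\item[(iii)] If $k\ge5$ and $s>(2k-\frac{11}{2})^2$, then every $(s+1)$-arc of $\PG(k-1,s)$ is a normal rational curve.
\end{itemize}
\end{theorem}

\subsection{Regularity}
The pseudo-arc $\cK$ is \emph{regular} (or elementary, or Desarguesian) if $\End(V)$ contains a subfield of order $s$ which leaves every $\pi_i$ invariant. Then $V$ is $k$-dimensional over this field and $\cK$ is an arc of $\PG(k-1,s)$.

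Write $V=X^k$ in such a way that $\pi_1,\ldots,\pi_k$ are the coordinate subspaces and $\pi_{k+1}$ is the diagonal. For $j>k$ we have $\pi_j=\{(A_{j1}x,\ldots,A_{jk}x)\mid x\in X\}$, with all $A_{ja}$ invertible. The maps $A_{ja}A_{jb}^{-1}$, $a\ne b$, are the \emph{slopes of type $(a,b)$}.

\begin{lemma}\label{slopes}
Let $t\le t_0$. Then $\cK$ is regular if and only if all slopes lie in a subfield $\K$ of order $s$ of $\End(X)$. In that case $\K$ is generated by the slopes of any one type, and every endomorphism of $V$ leaving all $\pi_i$ invariant is an element of $\K$ acting diagonally.
\end{lemma}
{\em Proof}\quad
An endomorphism leaving $\pi_1,\ldots,\pi_{k+1}$ invariant acts as one and the same $\varphi\in\End(X)$ on each coordinate. It leaves the other elements invariant if and only if $\varphi$ commutes with all slopes. A subfield of order $s$ of $\End(X)$ is its own centralizer, and this proves the first assertion. The $N-k$ slopes of type $(a,b)$ are distinct, for otherwise two elements $\pi_j$, $j>k$, together with the $\pi_c$, $c\le k$, $c\ne a,b$, would not span $V$. As $N-k=s-1-t>\sqrt s$, these slopes lie in no proper subfield of $\K$. The last assertion follows. \eop

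In particular, if $\cK$ is given in $\PG(kn-1,q)$, then $\K$ contains the scalars of $\GF(q)$. So for $t\le t_0$ regularity over $\GF(2)$ is the same as regularity over $\GF(q)$.

\section{Nets and Boolean functions}

\subsection{Partial spreads}
A \emph{transversal} of a net of order $s$ is a set of $s$ points, no two of which are on a line of the net.

\begin{theorem}[3.1 and 4.3 of Bruck \cite{B63}]\label{bruck}
Let $p(x)=\frac12x^4+x^3+x^2+\frac32x$. A net of order $s$ and degree $s+1-t$, with $t\ge1$ and $s>p(t-1)$, can be completed to an affine plane, and the new lines are exactly the transversals of the net.
\end{theorem}

\begin{corollary}\label{spread}
Let $\mathcal D$ be a partial spread of deficiency $t$, with $1\le t\le t_0$. Then exactly $t$ subspaces of dimension $h$ are skew to all members of $\mathcal D$, and they complete $\mathcal D$ to a spread.
\end{corollary}
{\em Proof}\quad
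The cosets of the members of $\mathcal D$ form a net, and $p(t-1)\le4(t-1)^4<s$. An $h$-space skew to all members of $\mathcal D$ is a transversal, so it is one of the $t$ new lines through $0$. Conversely, let $T$ be a new line through $0$ and let $0\ne v\in T$. Then $T+v$ is a transversal containing $0$ and $v$. Hence $T+v=T$, and $T$ is a subspace. \eop

\subsection{Boolean functions of low weight}
A \emph{Boolean function} is a $\GF(2)$-valued function on a vector space over $\GF(2)$. Its \emph{degree} is its degree as a reduced polynomial, and its \emph{weight} is the size of its support. The characteristic function of a flat of codimension $d$ has degree $d$. We shall use the following standard fact.
\begin{itemize}
\item[(F)] If $\varphi$ has degree at most $d$, then its sum over a flat of dimension greater than $d$ is $0$. Consequently its sums over two parallel flats of dimension $d$ are equal.
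\end{itemize}
The next statement is part of the classification of the Reed--Muller codewords of less than twice the minimum weight; see also Theorem 11 in Chapter 15 of \cite{MS77}.

\begin{theorem}[Kasami and Tokura \cite{KT70}]\label{kt}
Let $f\ne0$ be a Boolean function in $m$ variables, of degree at most $r$ and weight less than $2^{m-r+1}$, where $r\ge3$. Then either the support of $f$ lies in an affine hyperplane, or $f=x_1\cdots x_r+x_{r+1}\cdots x_{2r}$ in suitable affine coordinates.
\end{theorem}

For larger weights we shall use the following bound.

\begin{lemma}\label{weight}
Let $B_1,\ldots,B_r$ be mutually skew $d$-spaces of a vector space $G$, and let $S\subseteq G$. Assume that
\[ \sum_{u\in S}\varphi(u)=\sum_{a=1}^r\sum_{u\in B_a}\varphi(u) \]
for all Boolean functions $\varphi$ of degree at most $d$. Then
\[ |S|\ge r\Big(2^d-2\sum_{j=0}^{r-2}\binom dj\Big). \]
\end{lemma}
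{\em Proof}\quad
Let $\mathcal I$ be the set of all $I\subseteq\{1,\ldots,d\}$ with $r-1\le|I|\le d-r+1$. It is closed under taking the complement $I'$, and it suffices to show that $|S|\ge r|\mathcal I|$.

Choose coordinates $x_1,\ldots,x_d$ on each $B_a$. For $b\ne a$, any coordinate of $B_a$ extends to a linear form on $G$ vanishing on $B_b$. Given $I\in\mathcal I$, we may use a different $i\in I$ for each $b\ne a$. So there is a product $\varphi_{a,I}$ of $|I|$ linear forms which equals $\prod_{i\in I}x_i$ on $B_a$ and vanishes on every other $B_b$.

Consider the square matrix over $\GF(2)$ whose entry in row $(a,I)$ and column $(b,J)$ is $\sum_{u\in S}\varphi_{a,I}(u)\varphi_{b,J'}(u)$. Its rank is at most $|S|$. If $|I|\le|J|$, then $\varphi_{a,I}\varphi_{b,J'}$ has degree at most $d$, so the hypothesis applies. It shows that the entry is $1$ if $a=b$ and $I\cup J'=\{1,\ldots,d\}$, that is, if $(a,I)=(b,J)$, and is $0$ otherwise. Hence, with the indices ordered by the size of the subsets, the matrix is triangular with ones on the diagonal. \eop

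\section{Additive MDS codes}

An \emph{additive MDS code} of length $N$ and dimension $k<N$ over $\GF(s)$ is a subgroup $C$ of $\GF(s)^N$ of order $s^k$, in which distinct words agree in at most $k-1$ positions. Its minimum distance is $N-k+1$. Two such codes are \emph{equivalent} if one is obtained from the other by permuting the positions and applying an additive permutation of $\GF(s)$ in each position.

Let $V$ be the dual space of $C$, and let $\pi_i$ consist of the linear forms on $C$ which depend only on position $i$. Then the $\pi_i$ form a pseudo-arc of rank $k$, and every pseudo-arc arises in this way. The code is equivalent to a linear code if and only if the pseudo-arc is regular. Also, the trace dual of $C$ is an additive MDS code of dimension $N-k$. For these facts see \cite{BGL23,AB23}.

For $s$ even, the \emph{MDS conjecture for additive codes} states that $N\le s+1$ whenever $4\le k\le s-2$.

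\section{Pseudo-arcs of small deficiency}

\subsection{Introduction}
In this section $\cK=\{\pi_1,\ldots,\pi_N\}$ is a pseudo-arc of deficiency $t$, with $2\le t\le t_0$. Its rank is 3 in Sections 5.2 and 5.3, and 4 in Sections 5.4 and 5.5. We put
\[ R=\sum_{j=0}^{t-2}\binom{h-1}{j},\qquad \rho=4tR, \]
and logarithms are to base 2. If $t\ge3$, then $h\ge10(t-1)$, and this is used through the following estimates.

\begin{lemma}\label{numbers}
Let $3\le t\le t_0$. Then
\begin{itemize}
\item[(i)] $s\ge64tR^2$;
\item[(ii)] $(s+2-t)/(t-1)^{2+\log h}>t(\sqrt s+1)+2$.
\end{itemize}
\end{lemma}
{\em Proof}\quad
(i) By the binomial theorem $R\le9^{t-2}(10/9)^{h-1}$. As $h-1\ge10(t-2)+9$, we obtain
\[ s/R^2\ge2\cdot1.62^{\,h-1}\cdot81^{2-t}\ge153\cdot1.5^{\,t-2}\ge64t. \]

(ii) Put $u=t-1$, so that $u\ge 2$ and $h\ge10u$. We claim that
\[ \log3+(3+\log h)\log u\le h/2. \]
The right side minus the left side increases with $h$ in this range, so we may take $h=10u$. For $u=2,3$ the left side is less than $9$, respectively $14.2$. For $u\ge4$ we have $\log u\le u/2$ and $(\log u)^2\le1.2u$, so the left side is at most $1.6+4.4u\le5u$. This proves the claim, which gives $2t\,u^{2+\log h}\le3u^{3+\log h}\le\sqrt s$. As $s+2-t\ge3s/4$ and $s\ge2^{20}$, the left side of (ii) is at least $\frac32t\sqrt s>t(\sqrt s+1)+2$. \eop

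\subsection{Tangent spaces}
Let $k=3$, so that $N=s+2-t\le s$. By Corollary \ref{spread}, the projection of $\cK$ from $\pi_i$ is completed to a spread by $t$ further members.

\medskip
{\bf Definition}. The preimages $\tau_{i1},\ldots,\tau_{it}$ in $V$ of these members are the \emph{tangent spaces} at $\pi_i$. Their union is denoted by $T_i$. The number of tangent spaces of $\cK$ containing a vector $b$ is denoted by $\theta(b)$, and $E$ is the set of nonzero vectors which belong to every $T_i$.

\medskip
The tangent spaces at $\pi_i$ have dimension $2h$. They meet each other, and each $\pi_i+\pi_j$ with $j\ne i$, in $\pi_i$. So a nonzero vector $b$ of $\pi_i$ has $\theta(b)=t$ and lies in no other $T_j$. For a vector $b$ in no element of $\cK$, the number $\theta(b)$ counts the indices $i$ with $b\in T_i$. Hence $b\in E$ if and only if $\theta(b)=N$.

A vector of $E$ lies in no $\pi_i+\pi_j$. Therefore \emph{any $h$-space contained in $E\cup\{0\}$ can be added to $\cK$}.

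We now pass to the dual space $V^*$, and write $Y^\perp$ for the annihilator of a subspace $Y$ of $V$. A nonzero $u\in V^*$ vanishes on at most two elements of $\cK$. Let $S$ be the set of all $u\in V^*$ vanishing on exactly one element. For each $i$,
\begin{equation}\label{dualspread}
\text{the }(\pi_i+\pi_j)^\perp,\ j\ne i,\text{ together with the }\tau_{ia}^\perp,\text{ form a spread of }\pi_i^\perp.
\end{equation}
So $S$ is the disjoint union of the $tN$ sets $\tau_{ia}^\perp\setminus\{0\}$. Hence $|S|=tN(s-1)$, and for $b\in V$ we have
\begin{equation}\label{fourier}
F(b):=\sum_{u\in S}(-1)^{u(b)}=s\,\theta(b)-tN.
\end{equation}

\begin{lemma}\label{ttwo}
If $t=2$, then $\cK$ is not complete.
\end{lemma}
{\em Proof}\quad
Let $f$ be the sum, modulo 2, of the characteristic functions of the $\pi_i^\perp$. It has degree at most $h$. As $N=s$ is even, $f(0)=0$, and the support of $f$ is $S$. So the weight of $f$ is $2s(s-1)<2s^2$, and Theorem \ref{kt} applies with $m=3h$ and $r=h$.

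By \eqref{fourier} we have $-2s\le F(b)\le s(s-2)$ for $b\ne0$. Thus $|F(b)|<|S|$, and $S$ lies in no affine hyperplane. Consequently $f=x_1\cdots x_h+x_{h+1}\cdots x_{2h}$ in suitable affine coordinates. The linear parts of $x_1,\ldots,x_h$ span an $h$-space $Y$ of $V$. Let $W_1$ and $W_2$ be the supports of the two monomials, so that $|W_1|=|W_2|=s^2$ and $|W_1\cap W_2|=s$. A nonzero $b\in Y$ is constant on $W_1$ and not constant on $W_2$, whence $F(b)=\pm(s^2-2s)$. As $s\ge8$, the sign is positive. So $\theta(b)=N$, and $Y\subseteq E\cup\{0\}$. \eop

\subsection{Slices}
Now let $t\ge3$, and fix an index $i$. We write $\tau_a$ for $\tau_{ia}$.

\medskip
{\bf Definition}. The \emph{slices} of $V^*$ are the $s$ cosets of $\pi_i^\perp$. A slice different from $\pi_i^\perp$ is \emph{proper}.

\medskip
For $j\ne i$ the space $\tau_{ja}$ is skew to $\pi_i$, so $\tau_{ja}^\perp$ meets every slice in exactly one vector. Hence a proper slice contains $t(N-1)\le ts$ vectors of $S$. The next lemma shows that these are very evenly distributed.

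\begin{lemma}\label{cells}
Let $Y$ be a subspace of $V$ of dimension $e\in\{1,2\}$, skew to exactly $r$ of the spaces $\tau_1,\ldots,\tau_t$. If $Z$ is a proper slice and $W$ is a coset of $Y^\perp$, then
\[ |S\cap Z\cap W|\ge r\,(s/2^e-2R). \]
\end{lemma}
{\em Proof}\quad
Let $\varphi$ be a Boolean function on $V^*$ of degree at most $h$. On $Z$, the characteristic function of $S$ is the sum modulo 2 of those of the $\pi_j^\perp$, $j\ne i$. Also $Z\cap\pi_j^\perp$ is a coset of the $h$-space $(\pi_i+\pi_j)^\perp$. By (F) and \eqref{dualspread}, the sums of $\varphi$ over the $s+1$ members of the spread add up to $0$. Using (F) once more we obtain
\[ \sum_{u\in S\cap Z}\varphi(u)=\sum_{j\ne i}\ \sum_{u\in(\pi_i+\pi_j)^\perp}\varphi(u)=\sum_{a=1}^t\ \sum_{u\in\tau_a^\perp}\varphi(u). \]
Take for $\varphi$ the product of the characteristic function of $W$ and a function $\psi$ of degree at most $h-e$. Then
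\[ \sum_{u\in S\cap Z\cap W}\psi(u)=\sum_{a=1}^t\ \sum_{u\in\tau_a^\perp\cap W}\psi(u). \]
If $Y$ is not skew to $\tau_a$, then $\tau_a^\perp\cap W$ is empty or has dimension greater than $h-e$, and the inner sum is $0$. If $Y$ is skew to $\tau_a$, then $\tau_a^\perp\cap W$ is a coset of the $(h-e)$-space $B_a=\tau_a^\perp\cap Y^\perp$, and the inner sum is the sum of $\psi$ over $B_a$. These $r$ spaces $B_a$ are mutually skew. Now apply Lemma \ref{weight} with $d=h-e$. \eop

\begin{lemma}\label{small}
If $b\notin T_i$, then $|F(b)|\le s\rho$ and $\theta(b)\le t+\rho$. Moreover
\[ \sum_{b\notin T_i}F(b)^2\le s^4\rho^2. \]
\end{lemma}
{\em Proof}\quad
Let $b\notin T_i$, and for a slice $Z$ put $F_Z(b)=\sum_{u\in S\cap Z}(-1)^{u(b)}$. If $Z$ is proper, then by Lemma \ref{cells} each of the values $0$ and $1$ is taken by $u(b)$ for at least $t(s/2-2R)$ vectors $u\in S\cap Z$. Hence $|F_Z(b)|\le ts-2t(s/2-2R)=\rho$. If $Z=\pi_i^\perp$, then $F_Z(b)=-t$. Summing over the slices gives $|F(b)|\le s\rho$, and then $\theta(b)\le t+\rho$ by \eqref{fourier}.

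The slices correspond to the linear forms on $\pi_i$, so by Parseval's identity
\[ \sum_{p\in\pi_i}F(b+p)^2=s\sum_ZF_Z(b)^2\le s^2\rho^2. \]
The complement of $T_i$ is a union of at most $s^2$ cosets of $\pi_i$, and the result follows. \eop

As $i$ was arbitrary, a nonzero vector lies either in all the sets $T_j$ or in at most $t+\rho$ of them. For ordinary arcs the corresponding alternative is B\'ezout's theorem for the envelope of tangents.

\begin{lemma}\label{large}
We have $|E|\ge ts/2$.
\end{lemma}
{\em Proof}\quad
By Parseval's identity, and as $N\le s$,
\[ \sum_{b\ne0}F(b)^2=|S|(s^3-|S|)\ge tN(s-1)s^2(s-t)\ge ts\,N^2(s-t)^2. \]
Each $b\in E$ contributes $N^2(s-t)^2$ to the left side. A nonzero $b\notin E$ lies outside at least $N-t-\rho$ of the sets $T_j$. Adding the inequalities of Lemma \ref{small} for all indices, we see that these vectors contribute at most $Ns^4\rho^2/(N-t-\rho)$ in total. Hence
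\[ |E|\ge ts-\frac{s^4\rho^2}{N(N-t-\rho)(s-t)^2}. \]
By Lemma \ref{numbers}(i), each of the four factors of the denominator is at least $s-6tR\ge\frac{29}{32}s$, so the denominator exceeds $s^4/2$. By the same lemma $\rho^2\le ts/4$. \eop

\begin{lemma}\label{closed}
For each $a$, the set $(E\cap\tau_a)\cup\{0\}$ is a subspace.
\end{lemma}
{\em Proof}\quad
Let $b,b'$ be distinct vectors of $E\cap\tau_a$, and suppose that $b+b'\notin E$. Then $F(b)=F(b')=N(s-t)$, while $F(b+b')\le s\rho$ by Lemma \ref{small}. Let $\nu$ be the number of $u\in S$ with $u(b)=u(b')=1$. We have
\[ 4\nu=|S|-F(b)-F(b')+F(b+b')\le(t-2)s^2+(t+\rho)s. \]

If $b+b'\notin\pi_i$, then $\langle b,b'\rangle$ is skew to the $t-1$ tangent spaces at $\pi_i$ other than $\tau_a$. By Lemma \ref{cells}, each of the $s-1$ proper slices contributes at least $(t-1)(s/4-2R)$ to $\nu$. If $b+b'\in\pi_i$, then $u(b)=u(b')$ holds throughout $s/2-1$ of the proper slices. By Lemma \ref{cells} with $Y=\langle b\rangle$, each of these contributes at least $(t-1)(s/2-2R)$. In both cases
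\[ 4\nu\ge(t-1)(s-2)(s-8R)\ge(t-1)s^2-(t-1)(8R+2)s. \]
Comparing the two bounds gives $s\le t+\rho+(t-1)(8R+2)\le15tR$. This contradicts Lemma \ref{numbers}(i). \eop

\begin{theorem}\label{extend}
Every pseudo-arc of rank $3$ and deficiency $t\le t_0$ is contained in a pseudo-hyperoval.
\end{theorem}
{\em Proof}\quad
By induction on $t$, it suffices to show that $\cK$ is not complete if $t\ge1$. For $t=1$ and $t=2$ this is Theorem \ref{nucleus} and Lemma \ref{ttwo}. Let $t\ge3$. By Lemma \ref{large}, some $\tau_a$ contains at least $s/2$ vectors of $E$. So the subspace of Lemma \ref{closed} has more than $s/2$ vectors, and hence has dimension at least $h$. Thus $E\cup\{0\}$ contains an $h$-space, and this can be added to $\cK$. \eop

\subsection{Special spaces}
Now let $k=4$, so that $N=s+3-t$. By Theorem \ref{extend}, the projection of $\cK$ from $\pi_i$ is completed to a pseudo-hyperoval of $V/\pi_i$ by $t$ further elements. We fix such a completion for each $i$.

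\medskip
{\bf Definition}. The preimages in $V$ of these $t$ elements are the \emph{special spaces at $\pi_i$}. A special space $L$ at $\pi_i$ and a special space $M$ at $\pi_j$, with $i\ne j$, are \emph{adjacent}, or \emph{neighbours}, if $L+\pi_j=M+\pi_i$.

\medskip
A special space at $\pi_i$ has dimension $2h$ and is skew to all other elements of $\cK$. Two special spaces at $\pi_i$ meet in $\pi_i$.

\begin{lemma}\label{adjacent}
Let $L$ be a special space at $\pi_i$, and let $j\ne i$.
\begin{itemize}
\item[(i)] $L$ has exactly one neighbour $M$ at $\pi_j$. The intersection $L\cap M$ has dimension $h$, and $L$ is skew to the other special spaces at $\pi_j$.
\item[(ii)] Every common neighbour of adjacent spaces $L$ and $M$ contains $L\cap M$.
\item[(iii)] Any two common neighbours of two skew special spaces are skew.
\end{itemize}
\end{lemma}
{\em Proof}\quad
(i) The images of the other elements of $\cK$ in $V/(\pi_i+\pi_j)$ form a partial spread of deficiency $t$. It is completed to a spread by the images of the special spaces at $\pi_i$, and also by the images of those at $\pi_j$. By Corollary \ref{spread} the two completions coincide, so $L$ has exactly one neighbour $M$ at $\pi_j$. The space $L+M=L+\pi_j$ has dimension $3h$, so $\dim(L\cap M)=h$. Let $M'\ne M$ be special at $\pi_j$, and let $L'\ne L$ be its neighbour at $\pi_i$. Then $L\cap M'\subseteq L\cap(L'+\pi_j)=\pi_i$, and $M'$ is skew to $\pi_i$.

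(ii) Let $L'$ be a common neighbour, at $\pi_l$ say. The space $L+M$ is skew to $\pi_l$, so $L'\cap(L+M)$ has dimension at most $h$. It contains the $h$-spaces $L'\cap L$ and $L'\cap M$. Hence these are equal, and so they are equal to $L\cap M$.

(iii) By (i), two common neighbours $M,M'$ are at different elements of $\cK$. If they were not skew they would be adjacent, and by (ii) both of the given spaces would contain $M\cap M'$. \eop

\begin{lemma}\label{triangles}
If $\cK$ is complete, then two adjacent special spaces have at most $t-2$ common neighbours.
\end{lemma}
{\em Proof}\quad
Let $L$ and $M$ be adjacent, put $X=L\cap M$, and let $\mathcal C$ consist of $L$, $M$ and their common neighbours. The members of $\mathcal C$ are at distinct elements of $\cK$ and contain $X$. So they are mutually adjacent, and any two of them meet in $X$.

Suppose that there is a member of $\mathcal C$ at every $\pi_l$. Then $X$ is skew to every $\pi_l$, and $X+\pi_l$ is special at $\pi_l$. Hence $X$ spans $V$ together with any three elements of $\cK$, and $\cK$ is not complete.

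So there is a $\pi_l$ at which $\mathcal C$ has no member. If two members of $\mathcal C$ had the same neighbour at $\pi_l$, then this neighbour would contain $X$, and so it would belong to $\mathcal C$. Therefore $|\mathcal C|\le t$. \eop

\subsection{Grids and Segre varieties}
Let $L_0,L_\infty,L_1$ be mutually skew $2h$-spaces of $V$. We may write $V=U\oplus U$ in such a way that $L_0=U\oplus0$, $L_\infty=0\oplus U$, and $L_1$ is the diagonal. So these three spaces form one system of generators of a Segre variety over $\GF(2)$. For $\varphi\in\End(U)$ put $L_\varphi=\{(x,\varphi x)\mid x\in U\}$. The $L_\varphi$ are exactly the $2h$-spaces skew to $L_\infty$.

A $2h$-space $M$ meeting each of $L_0,L_\infty,L_1$ in an $h$-space has the form $X_M\oplus X_M$, with $X_M$ an $h$-space of $U$. It meets $L_\varphi$ in an $h$-space if and only if $\varphi X_M\subseteq X_M$. For a set $\cM$ of such spaces $M$ we put
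\[ \K(\cM)=\{\varphi\in\End(U)\mid\varphi X_M\subseteq X_M\text{ for all }M\in\cM\}. \]

\begin{lemma}\label{field}
If the members of $\cM$ are mutually skew and $|\cM|>\sqrt s+1$, then $\K(\cM)$ is a field of order $2^e$, where $e$ divides $h$.
\end{lemma}
{\em Proof}\quad
Suppose that $\varphi\in\K(\cM)$ is nonzero and singular. For distinct $M,M'\in\cM$ we have $U=X_M\oplus X_{M'}$, so $\ker\varphi$ is the direct sum of its intersections with $X_M$ and $X_{M'}$. As $|\cM|\ge3$, all spaces $X_M\cap\ker\varphi$ have the same dimension $d$, with $0<d<h$. They are mutually skew in the $2d$-space $\ker\varphi$, and the spaces $\varphi X_M$ are mutually skew $(h-d)$-spaces in the $2(h-d)$-space $\varphi U$. Hence $|\cM|\le2^{\min(d,h-d)}+1\le\sqrt s+1$, a contradiction.

So the finite ring $\K(\cM)$ has no zero divisors, and by Wedderburn's theorem it is a field. As $X_M$ is a vector space over it, $e$ divides $h$. \eop

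We let $\K(\cM)$ act diagonally on $V$. Then $L_\infty$, the $L_\varphi$ with $\varphi\in\K(\cM)$, and the members of $\cM$ are all invariant.

\begin{lemma}\label{gridtwo}
If $\cK$ is complete and $t=2$, then $\cK$ is regular.
\end{lemma}
{\em Proof} \quad
Let $P_1,Q_1$ be the special spaces at $\pi_1$. For $j\ne1$, let $Q_j$ be the neighbour of $P_1$ at $\pi_j$, and let $P_j$ be the other special space at $\pi_j$, which is the neighbour of $Q_1$. By Lemma \ref{triangles}, adjacent spaces have no common neighbour. So the $P_j$ are mutually skew, and so are the $Q_j$. Hence $P_i$ and $Q_j$ are adjacent for $i\ne j$, while $P_i\cap Q_i=\pi_i$. We have obtained a grid: each $P_i$ meets each $Q_j$ in an $h$-space.

Take three of the $P_i$ as $L_0,L_\infty,L_1$, and let $\cM=\{Q_1,\ldots,Q_{s+1}\}$. The $s$ spaces $P_i\ne L_\infty$ have the form $L_\varphi$ with $\varphi\in\K(\cM)$. By Lemma \ref{field}, $\K(\cM)$ is a field of order $s$. It leaves each $P_i$ and each $Q_i$ invariant, and hence also $\pi_i=P_i\cap Q_i$. \eop

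For larger $t$ we first find only a part of a grid, and we enlarge its field step by step.

\begin{lemma}\label{grow}
Let $\cK$ be complete and $t\ge3$. Then there are mutually skew special spaces $L_0,L_\infty,L_1$, and a set $\cM$ of mutually skew common neighbours of these three spaces, such that $|\cM|>t(\sqrt s+1)+1$ and $|\K(\cM)|=s$.
\end{lemma}
{\em Proof}\quad
Let $L_0$ be any special space, and let $M$ be its neighbour at some $\pi_l$. By Lemma \ref{triangles}, at least $N-t$ of the other $N-2$ neighbours of $L_0$ are not adjacent to $M$. So some special space $L_\infty\ne M$ at $\pi_l$ is adjacent to at least $(N-t)/(t-1)$ of them. The spaces $L_0$ and $L_\infty$ are skew. Let $\cM$ be the set of their common neighbours. These are mutually skew by Lemma \ref{adjacent}(iii), and $|\cM|+1\ge(N-1)/(t-1)$.

We shall shrink $\cM$ by the following \emph{step}. Choose $M\in\cM$, at $\pi_l$ say. Each other member of $\cM$ has a neighbour at $\pi_l$, and this neighbour is not $M$. So some special space $L$ at $\pi_l$ is adjacent to at least $(|\cM|-1)/(t-1)$ members of $\cM$. Replace $\cM$ by the set of these members. As $t\ge3$, a step divides $|\cM|+1$ by at most $t-1$. So by Lemma \ref{numbers}(ii) we still have $|\cM|>t(\sqrt s+1)+1$ after any number of steps not exceeding $1+\log h$.

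Let $L_1$ be the space $L$ of a first step. It is different from $L_0$ and $L_\infty$, and it has two skew common neighbours with each of them. By Lemma \ref{adjacent}(iii) it is skew to both. Now $\K=\K(\cM)$ is a field by Lemma \ref{field}.

Suppose that $|\K|<s$, so that $|\K|\le\sqrt s$. There are at most $\sqrt s+1$ spaces in $\{L_\infty\}\cup\{L_\varphi\mid\varphi\in\K\}$, and the members of $\cM$ are at distinct elements of $\cK$. So we can choose $M$ at an element $\pi_l$ at which none of these spaces is special. The step then gives a space $L$ and a new set $\cM'$. As before $L$ is skew to $L_\infty$, so $L=L_\varphi$ with $\varphi\in\K(\cM')\setminus\K$. Hence the field $\K(\cM')$ is a proper extension of $\K$, and the degree over $\GF(2)$ has at least doubled. After at most $\log h$ such steps the degree is $h$. \eop

\begin{lemma}\label{gridthree}
If $\cK$ is complete and $t\ge3$, then $\cK$ is regular.
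\end{lemma}
{\em Proof}\quad
Take $L_0,L_\infty,L_1,\cM$ as in Lemma \ref{grow}, and put $\K=\K(\cM)$. The set $\mathcal R=\{L_\infty\}\cup\{L_\varphi\mid\varphi\in\K\}$ is a regulus of $\PG(3,\K)$.

For every $l$, some special space $P_l$ at $\pi_l$ is adjacent to at least $(|\cM|-1)/t>\sqrt s+1$ members of $\cM$. Let $\cM_l$ be the set of these members. By Lemma \ref{field}, $\K(\cM_l)$ is a field of order at most $s$ containing $\K$, so it is $\K$. By Lemma \ref{adjacent}(iii), either $P_l=L_\infty$ or $P_l$ is skew to $L_\infty$. In both cases $P_l\in\mathcal R$. In particular $P_1,\ldots,P_N$ are mutually skew $\K$-subspaces.

In the same way, for every $l$ some special space $Q_l$ at $\pi_l$ is adjacent to at least $(N-1)/t>\sqrt s+1$ of the $P_j$. Clearly $Q_l\ne P_l$. The group $\mathrm{GL}_2(\K)$ acts $\K$-linearly on $U\oplus U$ and is 3-transitive on $\mathcal R$. So, to show that $Q_l$ is a $\K$-subspace, we may assume that three of these $P_j$ are $L_0,L_\infty,L_1$. Then $Q_l=X\oplus X$, where $X$ is invariant under more than $\sqrt s$ elements of $\K$. These elements generate $\K$, so $Q_l$ is a $\K$-subspace.

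Consequently $\pi_l=P_l\cap Q_l$ is a $\K$-subspace for every $l$. \eop

\subsection{MAIN THEOREMS}

\begin{theorem}\label{main}
Let $q$ be even, $q^n=2^h\ge8$ and $k\ge4$. Every pseudo-arc of $\PG(kn-1,q)$ with at least
\[ q^n+k-1-\max\{2,\,1+\lfloor h/10\rfloor\} \]
elements is regular.
\end{theorem}
{\em Proof}\quad
The hypothesis says that $t\le t_0$. By Section 2.3 we may work over $\GF(2)$.

Let $k=4$. The pseudo-arc is contained in a complete one, whose deficiency is at most $t_0$, and at least $2$ by Theorem \ref{two}. This complete pseudo-arc is regular by Lemmas \ref{gridtwo} and \ref{gridthree}. Hence so is the given one.

For $k\ge5$ we use induction; for a more general form of this step see \cite{AB23}. Take coordinates as in Section 2.3. The projections from $\pi_k$ and from $\pi_1$ have deficiency $t$, so they are regular. By Lemma \ref{slopes}, the slopes of the types $(a,b)$ with $a,b<k$ lie in a field $\K$ of order $s$, and those with $a,b>1$ lie in a field $\K'$ of order $s$. Both fields are generated by the slopes of type $(2,3)$, so $\K=\K'$. A slope of type $(1,k)$ is a product of slopes of types $(1,2)$ and $(2,k)$, and a slope of type $(k,1)$ is the inverse of one of type $(1,k)$. So all slopes lie in $\K$, and the pseudo-arc is regular by Lemma \ref{slopes}. \eop

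By Section 4 this can be restated as follows.

\begin{theorem}\label{maincodes}
Let $s=2^h\ge8$ and $k\ge4$. Every additive MDS code over $\GF(s)$ of dimension $k$ and length at least $s+k-1-t_0$ is equivalent to a linear code.
\end{theorem}

\section{Applications}

\begin{theorem}\label{mds}
Let $s=2^h\ge8$, and let $C$ be an additive MDS code over $\GF(s)$ of length $N$ and dimension $k$. If $k$ or $N-k$ lies in the interval
\[ \big[\,4,\ \max\{5,\,4+\lfloor h/10\rfloor\}\,\big], \]
then $N\le s+1$.
\end{theorem}
{\em Proof}\quad
By duality we may assume that $4\le k\le t_0+3$. Suppose that $N\ge s+2$, so that the corresponding pseudo-arc has deficiency $t\le k-3\le t_0$. For $k=4$ this contradicts Theorem \ref{two}. For $k\ge5$ the pseudo-arc is regular by Theorem \ref{main}, and so it is an arc of $\PG(k-1,s)$ with more than $s+1$ points. Now $(2k-\frac{15}{2})^2<s$, both for $k=5$ and for $k\le4+h/10$. This contradicts Theorem \ref{linear}(ii). \eop

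\begin{remark}
So the MDS conjecture for additive codes holds in dimension $5$ over every field of even order at least $8$, and in dimension $k\ge6$ over $\GF(2^h)$ as soon as $h\ge10(k-4)$.
\end{remark}

\begin{theorem}\label{classify}
Let $q$ be even, $q^n=2^h\ge8$, and let $\cK$ be a pseudo-arc of $\PG(kn-1,q)$ with $q^n+1$ elements.
\begin{itemize}
\item[(i)] If $k=4$, then $\cK$ arises by field reduction from an arc
\[ \{(1,x,x^{\sigma},x^{\sigma+1})\mid x\in\GF(q^n)\}\cup\{(0,0,0,1)\} \]
of $\PG(3,q^n)$, where $\sigma=2^m$ and $\gcd(m,h)=1$.
\item[(ii)] If $5\le k\le3+h/10$, then $\cK$ arises by field reduction from a normal rational curve of $\PG(k-1,q^n)$. The corresponding additive code is equivalent to a doubly extended Reed--Solomon code.
\end{itemize}
\end{theorem}
{\em Proof}\quad
Here $t=k-2\le t_0$, so $\cK$ is regular by Theorem \ref{main}. In case (ii) we have $(2k-\frac{11}{2})^2\le(\frac12+\frac h5)^2<s$. Now apply parts (i) and (iii) of Theorem \ref{linear}. \eop

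A stabilizer quantum MDS code with parameters $[\![N,N-2d+2,d]\!]_q$ yields an additive MDS code of length $N$ and dimension $d-1$ over $\GF(q^2)$; see \cite{KKKS06} and Theorem 1 of \cite{BGL23}. So Theorem \ref{mds} has the following consequence.

\begin{corollary}
Let $q=2^m\ge4$. A stabilizer quantum MDS code over $\GF(q)$ with minimum distance $d$, where $5\le d\le\max\{6,\,5+\lfloor m/5\rfloor\}$, has length at most $q^2+1$.
\end{corollary}

\section{The remaining cases}

The MDS conjecture for additive codes over $\GF(2^h)$ is not settled here outside the range of Theorem \ref{mds}. That range is logarithmic in $s$, whereas for linear codes all dimensions are covered by \cite{CH26}. The main obstacle is the error term of Lemma \ref{weight}, which forces the condition $s\ge64tR^2$ in Section 5.3.

Our arguments do not apply in odd characteristic. Nor do they decide whether every pseudo-hyperoval is regular, which is part of Open problem 3 of \cite{HT25}. Theorem \ref{main} was obtained without an answer to that question.

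\end{document}
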